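# The Reliability Function of the Binary Energy Harvesting Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the noiseless binary energy harvesting channel with a finite battery, whose level is known causally to the transmitter alone. For a unit-sized battery, Tutuncuoglu, Ozel, Yener and Ulukus expressed the capacity through an auxiliary random variable in an equivalent timing channel. We strengthen their coding theorem to the exact exponential behavior of the best fixed-length codes. For every battery size, we find the error exponent at every positive rate below capacity, and the exponent of correct decoding at every rate above capacity. For a unit-sized battery, both exponents are single-letter expressions in the same auxiliary random variable. With harvest probability $q$ and battery size $B$, we show that the error exponent at rate $R\to0$ is
$$\ln\frac1{1-q}-(1+o(1))\,R\left(\frac{B\ln(1/R)}{\ln\ln(1/R)}\right)^{1/B},$$
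and that for $B=1$ it has infinitely many corners. We obtain closed forms for large batteries and for small harvest rates. We extend the coding theorem to larger alphabets, and to one-sided noise with feedback.

## I. Introduction

We consider a transmitter that runs on energy arriving at random and stored in a finite battery. Sending a 1 costs one unit, and sending a 0 is free. The receiver sees every symbol without noise, but does not see the battery. Errors occur because it cannot tell a deliberate 0 from a forced one. This model is the binary energy harvesting channel (BEHC).

References [1]–[4] study capacity with a finite battery. Reference [1] represents the BEHC with a unit-sized battery as a timing channel $T=v(U,Z)+Z$, where $Z$ is the geometric waiting time for energy. Its main theorem states that the capacity is
$$C=\max_{p(u),\,v(u,z)}\frac{I(U;T)}{\mathbb E[T]}. \tag{1}$$
Reference [2] computes this capacity to any precision by convex optimization. References [3], [4] give multi-letter expressions and bounds for general finite batteries. For an unlimited battery, finite blocklength rates are studied in [5].

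These capacity results do not say how fast the error probability can decay. The best exponent of decay is the reliability function. For memoryless channels [6] and for the exponential server timing channel [7], the classical bounds determine it above a critical rate. The sphere-packing bound remains valid for discrete memoryless channels (DMCs) with feedback, as proved in [8] following a sketch of Augustin. The recent preprint [9] characterizes the feedback reliability of finite DMCs through a game, and obtains the sphere-packing form when two inputs have disjoint output supports. The BEHC has a hidden, input-dependent state, and from an empty battery every encoder can produce the all-zero output. We know of no earlier determination of its reliability function.

In this paper, we determine the reliability function at all rates and for all battery sizes, together with the strong converse exponent (Theorem 1). Both are transforms of one function $E_0(\rho)$. For a unit-sized battery we give a single-letter expression for $E_0$, whose slope at the origin is (1) (Theorem 2). For larger batteries, $E_0$ is a limit with an explicit error bound. We then evaluate the reliability function at low rates, where a multilevel version of the modulo encoding of [1] meets a genie bound (Theorems 3 and 4). We also evaluate it for large batteries and small harvest rates (Theorems 5 and 6), and treat more general channels (Theorem 7).

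Several tools come from earlier work. The converse uses Augustin's idea of tilting each subblock separately [8], and an estimate in the manner of Arıkan's guessing inequality [10]. The direct part combines Gallager's list decoding bound [6] with confirmation phases as in [11]–[13], and we claim no novelty for its memoryless case. Above capacity we use the DMC results of [14]–[16].

## II. Channel Model

The battery holds $B\ge1$ units. In slot $i$ its level is $S_i$. The encoder sends $X_i\in\{0,1\}$ with $X_i\le S_i$, and then harvests $A_i$ units. The arrivals $A_i$ are i.i.d. Bernoulli($q$) with $0<q<1$, and
$$S_{i+1}=\min\{S_i-X_i+A_i,\,B\},\qquad Y_i=X_i. \tag{2}$$
This is the transmit-first model of [1], which treats $B=1$. The initial level is arbitrary.

The input $X_i$ is a function of the message and $A^{i-1}$, and the decoder sees $Y^n$. Let $\epsilon(n,R)$ be the least average error probability with $M=\lceil e^{nR}\rceil$ messages and $n$ slots. Randomization does not lower it, since the best realization can be fixed. An encoder that sees only the battery levels does equally well: an arrival that it misses has no effect on the battery and can be replaced by a private coin.

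Rates are in nats. Implied constants may depend on the parameters held fixed. We write
$$r=1-q,\qquad \alpha=\ln(1/r).$$

## III. The Gallager Function of Shannon Strategies

A strategy [17] is a causal, possibly randomized, map from arrivals to feasible inputs. Let $\mathcal W_n^b$ be the set of laws of $Y^n$ under strategies with $S_1=b$. It is the convex hull of the finitely many laws of deterministic strategies. We use two properties.

**(P1)** The update (2) is monotone in $S_i$, so the encoder may act as if it had less energy. Hence $\mathcal W_n^0\subseteq\mathcal W_n^b\subseteq\mathcal W_n^B$, and a strategy for an empty battery can be started at any time.

**(P2)** Under any strategy, the law of the next $k$ outputs given the past outputs lies in $\mathcal W_k^B$. This holds given the entire past by (P1), and $\mathcal W_k^B$ is convex.

An *ensemble* is a family of laws $W_u$ with a random index $U$. For $\rho>-1$ and a nonnegative function $f$ of $U$, put
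$$\beta=\frac1{1+\rho},\qquad \|f\|=\big(\mathbb E[f(U)^\beta]\big)^{1/\beta}.$$
For $\rho>0$ we have
$$\sum_{j=1}^K\|f_j\|\le\Big\|\sum_{j=1}^Kf_j\Big\|\le K^\rho\sum_{j=1}^K\|f_j\|. \tag{3}$$
The first inequality is the reverse Minkowski inequality. The second follows from the subadditivity and concavity of $x^\beta$. Both are reversed for $\rho<0$.

Let $F_n^b(\rho)$ be the optimum of $\sum_y\|W_U(y)\|$ over ensembles in $\mathcal W_n^b$. Here and below, *optimum* (opt) means infimum for $\rho>0$ and supremum for $\rho<0$. By Jensen's inequality, deterministic strategies suffice. Thus
$$C_n^b(\rho)=-\rho^{-1}\ln F_n^b(\rho)$$
is the Rényi capacity of order $\beta$ of the finite DMC whose inputs are these strategies. It lies in $[0,n\ln2]$ and is continuous and nonincreasing in $\rho$, with the Shannon capacity as its value at $\rho=0$ [6], [18].

**Lemma 1.** *There is a continuous nonincreasing function $C(\rho)$ on $(-1,\infty)$ such that, for all $n$,*
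$$C_n^0(\rho)\le nC(\rho)\le C_n^B(\rho)\le C_n^0(\rho)+B\ln(n+1). \tag{4}$$
*The function $E_0(\rho)=\rho\,C(\rho)$ is nondecreasing and at most $\alpha$.*

**Proof:** Concatenating independent ensembles by (P1) shows that $C_n^0$ is superadditive. For any ensemble and any prefix $y$ with $\|W_U(y)\|>0$,
$$\sum_{y'}\|W_U(y,y')\|=\|W_U(y)\|\sum_{y'}\|W_{U'}(y'|y)\|, \tag{5}$$
where the law of $U'$ is that of $U$ reweighted by $W_u(y)^\beta$. Together with (P2), this shows that $C_n^B$ is subadditive.

Now run a strategy designed for a full battery from an empty one, and omit each 1 that cannot be paid for. The nominal battery level minus the actual level starts at $B$. It stays nonnegative, never increases, and falls at every omission. The set $O$ of omitted positions therefore has at most $B$ elements, and takes at most $(n+1)^B$ values.

Let $W_u$ and $W'_u$ be the laws of the nominal and actual outputs. The nominal output is a function of the actual output and $O$. For $\rho>0$, the two inequalities in (3) give
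$$\sum_{y'}\|W'_U(y')\|\le(n+1)^{\rho B}\sum_{y',O}\|\Pr[y',O\mid U]\|\le(n+1)^{\rho B}\sum_y\|W_U(y)\|.$$
For $\rho<0$ the chain is reversed. In both cases we obtain the last inequality in (4). Fekete's lemma gives the other two, and the case $\rho=0$ follows in the same way by continuity of $C_n^b$. The convergence is uniform, so $C(\rho)$ is continuous and nonincreasing.

Finally, $\|f\|$ is nonincreasing in $\rho$, so $E_0$ is nondecreasing. Every $W\in\mathcal W_n^0$ has $W(0^n)\ge r^n$. Hence $F_n^0\ge r^n$ and $E_0\le\alpha$. ∎

For $R>0$ we define
$$E(R)=\max_{\rho\ge0}\,[E_0(\rho)-\rho R],\qquad E_{sc}(R)=\sup_{-1<\rho\le0}[E_0(\rho)-\rho R]. \tag{6}$$
Every maximizer in the first expression is at most $\alpha/R$.

## IV. Error Exponents of the BEHC

### A. Converse with a List Genie

The encoder can adapt to past outputs, so a code need not have a large subcode of fixed composition. We use instead a genie that keeps the posterior of the message uniform on a list. Its side information is the auxiliary variable of slice sampling.

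**Lemma 2.** *For every $R>0$, $\ \ln\epsilon(n,R)\ge-nE(R)-O(n^{2/3}\ln n)$.*

**Proof:** Let $k=\lceil n^{1/3}\rceil$ and $J=\lceil n/k\rceil$. Pad the code with zeros, and split the output into blocks $\mathbf Y_1,\dots,\mathbf Y_J$ of length $k$. Let $w_j(m,y)$ be the probability that $\mathbf Y_j=y$, given message $m$ and the earlier blocks. When $m$ is sent, the genie draws $\xi_j$ uniformly from $(0,w_j(m,\mathbf Y_j))$ and gives it to the decoder. Let $\mathcal F_j$ be generated by $(\mathbf Y^j,\xi^j)$.

Given $m$, the density of $(\mathbf Y^j,\xi^j)$ is $\prod_{i\le j}\mathbf 1\{\xi_i<w_i(m,\mathbf Y_i)\}$. The posterior given $\mathcal F_j$ is thus uniform on the list $\mathcal L_j$ of messages for which this product is 1. The error probability is at least
$$\tfrac12\Pr[\,|\mathcal L_J|\ge2\,]. \tag{7}$$

We first bound how fast the list shrinks. Put $\Delta_j=\ln(|\mathcal L_{j-1}|/|\mathcal L_j|)\ge0$. Let $\nu(y,\xi)$ be the fraction of $m\in\mathcal L_{j-1}$ with $w_j(m,y)>\xi$. Given $\mathcal F_{j-1}$, the pair $(\mathbf Y_j,\xi_j)$ has density $\nu$, and $\Delta_j=-\ln\nu(\mathbf Y_j,\xi_j)$. Hence $\mathbb E[e^{\Delta_j}|\mathcal F_{j-1}]\le2^k$. Markov's inequality bounds the conditional probability of $\Delta_j>k\ln2+x$ by $e^{-x}$, so
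$$\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}]\le(k+2)^2. \tag{8}$$
Define $\lambda_j(\rho)$ by
$$e^{-\lambda_j(\rho)}=\mathbb E[e^{-\rho\Delta_j}\mid\mathcal F_{j-1}]=\sum_y\Gamma_y,\qquad \Gamma_y=\int_0^1\nu(y,\xi)^{1+\rho}\,d\xi.$$
Let $U$ be uniform on $\mathcal L_{j-1}$, and let $\rho>0$ and $0<\eta<1$. Hölder's inequality on $[\eta,1]$ gives
$$\|w_j(U,y)\|^\beta=\int_0^1\nu(y,\xi)\,\beta\xi^{\beta-1}d\xi\le\eta^\beta+\Gamma_y^\beta\big(\ln\tfrac1\eta\big)^{1-\beta}.$$
We raise this to the power $1+\rho$, sum over $y$, and use (P2):
$$F_k^B(\rho)\le2^{\rho+k}\eta+\big(2\ln\tfrac1\eta\big)^\rho e^{-\lambda_j(\rho)}.$$
For $\eta=2^{-(1+\rho)(k+1)}$, the first term is $2^{-\rho k-1}\le F_k^B/2$. Put $\bar\rho=4\alpha/R$. By (4), there is a constant $c$ such that
$$\lambda_j(\rho)\le kE_0(\rho)+c\ln k,\qquad 0\le\rho\le\bar\rho. \tag{9}$$

Next we change the measure. Let $\sigma=2(k+2)\sqrt J$ and $R'=(nR-\sigma-1)/(Jk)$. Then $0<R-R'=O(n^{-1/3})$, and $R'\ge R/2$ for large $n$. Let $\rho_j$ be the smallest maximizer of $\lambda_j(\rho)-\rho kR'$ on $[0,\bar\rho]$. It is $\mathcal F_{j-1}$-measurable. The objective vanishes at 0, and by (9) it is negative at $\bar\rho$ for large $n$. Therefore $\mu_j=\lambda_j'(\rho_j)$ satisfies
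$$\mu_j\le kR',\qquad \rho_j\mu_j=\rho_jkR'.$$

Let $\tilde P$ have density $\exp\sum_j[\lambda_j(\rho_j)-\rho_j\Delta_j]$ with respect to the true law. Under $\tilde P$, the conditional mean of $\Delta_j$ is $\mu_j$. Inequality (8) still holds, because the tilt is nonincreasing in $\Delta_j$. By Chebyshev's inequality for the two martingales below, with $\tilde P$-probability at least $1/2$,
$$\Big|\sum_j(\Delta_j-\mu_j)\Big|\le\sigma\quad\text{and}\quad\Big|\sum_j\rho_j(\Delta_j-\mu_j)\Big|\le\bar\rho\,\sigma.$$
On this event $\sum_j\Delta_j\le nR-1<\ln M$, so $|\mathcal L_J|\ge2$. On the same event, (9) bounds the logarithm of the density by
$$\sum_j[\lambda_j(\rho_j)-\rho_jkR']+\bar\rho\sigma\le JkE(R')+cJ\ln k+\bar\rho\sigma.$$
Since $E(R')\le E(R)+\bar\rho(R-R')$, this is at most $nE(R)+O(n^{2/3}\ln n)$. The lemma follows from (7). ∎

### B. List Encoding with Vetoes

Gallager's random coding bound attains $E_0(\rho)-\rho R$ for $\rho\le1$. For larger $\rho$ it requires a short list at the decoder. We resolve this list without loss of exponent by letting the encoder veto wrong candidates.

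**Lemma 3.** *For all $\rho,R>0$, $\ \ln\epsilon(n,R)\le-n[E_0(\rho)-\rho R]+O(n^{2/3}\ln n)$.*

**Proof:** Let $k=\lceil n^{1/3}\rceil$, $J=\lfloor n/k\rfloor$, $Q=\lfloor J/k\rfloor$ and $L=\lceil\rho\rceil$. In each of $J$ blocks of $k$ slots we use a strategy for an empty battery. By (P1), the blocks are independent uses of a DMC. Draw $M$ codewords of length $Qk$, with i.i.d. entries from an ensemble attaining $F=F_k^0(\rho)\le1$.

The *veto strategy* is the strategy that minimizes the probability of an all-zero block. This probability $\kappa$ satisfies
$$\kappa\le\|W_U(0^k)\|\le F. \tag{10}$$

There are up to $Q$ rounds. In each round the encoder sends the next $k$ entries of its codeword. Both sides then rank the messages by the likelihood of all data blocks so far, breaking ties by index, and test the top $L$ in turn:

- If the candidate is the true message, the encoder stays silent until the code ends.
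- Otherwise, it repeats the veto strategy until a nonzero block appears. This block ends the test.

The decoder outputs the candidate under test when time runs out, if there is one. It is correct whenever the test of the true message has begun.

Suppose $j$ data blocks have been sent, with input $u$ and output $y$. A given competitor is at least as likely as the true message with probability $\pi\le\mathbb E[W_U(y)^\beta]/W_u(y)^\beta$. At least $L$ competitors have this property with probability at most $\min\{1,(M\pi)^L\}\le(M\pi)^\rho$. Since $1-\beta\rho=\beta$, averaging over $(u,y)$ gives at most $M^\rho F^j$.

Let $i^*$ be the first round in which the true message is in the top $L$, with $i^*=Q+1$ if there is none. We have shown that
$$\Pr[i^*\ge i]\le M^\rho F^{(i-1)k}.$$

If $i^*=i\le Q$, an error requires at least $t=J-ik-Li$ failed veto blocks. The number of failures is at most a sum of $Li$ independent variables, each of which is at least $j$ with probability $\kappa^j$. These variables are independent of the data blocks. A union bound over the ways of splitting $t$ among them, with (10), bounds the conditional error probability by $(J+1)^{Li}F^t$. This bound is trivially true when $t<0$. Summing over $i$,
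$$\epsilon(n,R)\le(Q+1)(J+1)^{LQ}M^\rho F^{\,J-k-LQ}.$$
By (4), $F\le(k+1)^{\rho B}e^{-kE_0(\rho)}$. Since $k(J-k-LQ)=n-O(n^{2/3})$, the lemma follows. ∎

### C. The Coding Theorem

**Theorem 1.** *For every battery size $B$ and every $q\in(0,1)$, the capacity of the BEHC is $C=C(0)$. For $0<R<C$, we have $E(R)>0$ and*
$$\ln\epsilon(n,R)=-nE(R)+O(n^{2/3}\ln n).$$
*For $R>C$, we have $E_{sc}(R)>0$ and*
$$\ln\big(1-\epsilon(n,R)\big)=-nE_{sc}(R)+o(n).$$

**Proof:** Both positivity claims follow from the continuity of $C(\rho)$ at 0. Lemmas 2 and 3 give the first formula.

For $-1<\rho<0$ and any code with output laws $W_m$, Arimoto's argument [14] bounds the probability of correct decoding by
$$\frac1M\sum_y\max_mW_m(y)\le\frac1M\sum_y\Big(\sum_mW_m(y)^\beta\Big)^{1/\beta}\le M^\rho F_n^B(\rho).$$
By (4), its exponent is at least $E_{sc}(R)$.

For the reverse inequality we use the theorem of Dueck and Körner [15], in the equivalent form established in [16]. For a finite DMC with Rényi capacities $C_V(\rho)$, at a rate $R_V$ above its capacity, the best probability of correct decoding has exponent $\sup_{-1<\rho\le0}\rho[C_V(\rho)-R_V]$. Apply this to blocks of $k$ slots with strategies for an empty battery, at rates $R_V\downarrow kR$. By (4), the exponent per slot is at most $E_{sc}(R)+B\ln(k+1)/k$. Letting $k\to\infty$ proves the second formula.

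The two formulas identify $C(0)$ as the capacity. ∎

## V. Timing Representation of the Exponents

In this section $B=1$. As in [1], let $\Pr[Z=z]=qr^z$ for $z\ge0$, let $U$ be independent of $Z$, and let $T=v(U,Z)+Z$ with $v$ taking positive integer values. Write $W_u(t)=\Pr[T=t\mid U=u]$, and define
$$G(\rho,s)=\operatorname*{opt}_{p(u),\,v(u,z)}\ \sum_{t=1}^\infty e^{st}\Big(\mathbb E\big[W_U(t)^{1/(1+\rho)}\big]\Big)^{1+\rho}. \tag{11}$$

An *attempt set* is an infinite set $\mathcal T=\{t_1<t_2<\cdots\}$ of positive integers. It defines the rule $T=\min\{t\in\mathcal T:t>Z\}$, under which $T=t_j$ with probability $r^{t_{j-1}}-r^{t_j}$, where $t_0=0$. Such rules also underlie the capacity computation in [2].

**Lemma 4.** *Every law $W$ on $\{1,2,\dots\}$ with $\sum_{j\le t}W(j)\le1-r^t$ for all $t$ is a mixture of laws of attempt sets.*

**Proof:** Put each $t$ in $\mathcal T$ independently with probability $W(t)/\big(1-r^t-\sum_{j<t}W(j)\big)$. By hypothesis the denominator is positive and the ratio is at most 1. By induction on $t$, the denominator equals $\Pr[Z<t\le T]$. This event is independent of whether $t\in\mathcal T$, so $\Pr[T=t]=W(t)$. Since $T$ is finite and $Z$ is unbounded, $\mathcal T$ is infinite almost surely. ∎

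The hypothesis holds whenever $Z<T<\infty$. By Jensen's inequality, (11) is therefore unchanged if we allow randomized rules, or if we allow only attempt sets.

**Theorem 2.** *For a unit-sized battery and every $\rho>-1$ with $\rho\ne0$,*
$$E_0(\rho)=\sup\{s:\ G(\rho,s)\le1\}. \tag{12}$$

**Proof:** Define $F_n$ like $F_n^b$, but with $S_1$ Bernoulli($q$), and put $F_0=1$. It lies between $F_n^0$ and $F_n^1$, so $-n^{-1}\ln F_n\to E_0(\rho)$.

After each 1, the battery level is again Bernoulli($q$), independently of the past. Split the output at its first 1, at time $T$, and apply (5). The bound so obtained is attained by appending independent optimal ensembles. Hence
$$F_n=\operatorname{opt}\Big[\sum_{t=1}^nf_tF_{n-t}+\bar f_n\Big],\qquad f_t=\|W_U(t)\|,\quad \bar f_n=\|W_U(T>n)\|, \tag{13}$$
where the optimum is over ensembles of rules for the first 1. A rule for $n$ slots extends to all slots by sending as soon as possible after slot $n$. This extension has $W_u(n+j)\le r^{j-1}W_u(T>n)$, and so
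$$f_{n+j}\le r^{j-1}\bar f_n. \tag{14}$$

*Case $\rho>0$.* Here $f_t\le\Pr[T=t]$, so $G(\rho,s)\le1$ for $s\le0$. Suppose $0<s<\alpha$ and $G(\rho,s)>1$, and let $c=(\sum_{j\ge1}e^{sj}r^{j-1})^{-1}\le1$. If $e^{sm}F_m\ge c$ for all $m<n$, then (13) and (14) give
$$e^{sn}F_n\ge\inf\Big[c\sum_{t\le n}e^{st}f_t+e^{sn}\bar f_n\Big]\ge c\,G(\rho,s)\ge c.$$
By induction, $E_0\le s$. Since $E_0\le\alpha$, it follows that $G(\rho,s)\le1$ for every $s<E_0$.

Conversely, suppose $G(\rho,s)\le1$ and $0<s'<s$. As $T\ge1$, we have $G(\rho,s')<1$, so some ensemble has $\sum_te^{s't}f_t\le1$. For this ensemble $f_t\le e^{-s't}$ and $\bar f_n^{\,\beta}\le\sum_{t>n}f_t^\beta$, so $\bar f_n=O(e^{-s'n})$. Now (13) gives $e^{s'n}F_n=O(n)$ by induction. Hence $E_0\ge s'$.

*Case $\rho<0$.* Here $f_t\ge\Pr[T=t]$, so $G(\rho,s)\le1$ forces $s\le0$. Then $e^{sn}\bar f_n\le1$, and (13) gives $e^{sn}F_n\le n+1$ by induction. Hence $E_0\ge s$.

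If instead $G(\rho,s)>1$, some ensemble has $\sum_{t\le\tau}e^{st}f_t\ge1$ for a finite $\tau$. Then (13) gives $e^{sn}F_n\ge\min_{j<\tau}e^{sj}F_j>0$ for all $n$. Hence $E_0\le s$. ∎

By Theorem 1 and [1, Thm. 1], the slope of (12) at $\rho=0$ is the capacity (1).

The recursion (13) also makes $E_0$ easy to compute. Let $\pi_{it}$ be the probability that $i<t$ are consecutive elements of $\{0,n+1\}\cup(\mathcal T\cap[1,n])$. These numbers range over the unit flows from 0 to $n+1$, and $f_t^\beta$ and $\bar f_n^{\,\beta}$ are linear in them. Each step of (13) is thus a convex program in $O(n^2)$ variables. By (4), $n$ steps give $E_0(\rho)$ to within $|\rho|\ln(n+1)/n$.

## VI. Reliability at Low Rates

We return to general $B$. Put $\delta(\rho)=\alpha-E_0(\rho)$, which is nonincreasing. Then
$$\alpha-E(R)=\min_{\rho\ge0}\,[\delta(\rho)+\rho R], \tag{15}$$
so low rates are governed by the decay of $\delta$ as $\rho\to\infty$.

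### A. Genie Bound

As in the genie bound of [1], we reveal the arrivals to the decoder. For an ensemble of deterministic strategies, the first inequality in (3) gives
$$\sum_y\|W_U(y)\|\ge\sum_{a^n}\Pr[a^n]\sum_y\Pr[y\mid a^n]^{1+\rho},\qquad\rho>0, \tag{16}$$
where $\Pr[y\mid a^n]$ is computed over $U$.

**Lemma 5.** *We have $\delta(\rho)>0$, and $\ln(1/\delta(\rho))\le\rho^B(\ln\rho+O(1))$ as $\rho\to\infty$.*

**Proof:** Let $\rho\ge1$. Put $g_B=\alpha$, and for $b=B,\dots,1$ define
$$\eta_b=1-e^{-\beta g_b/2},\qquad g_{b-1}=\ln\big(1+q\eta_b^{1+\rho}\big).$$
All $g_b$ lie in $(0,\alpha]$. Give the battery levels the weights $\phi_0=1$ and $\phi_b=r\eta_b^{1+\rho}\phi_{b-1}\le1$. If the level just before a harvest is $b$, the expected weight after it is $re^{g_b}\phi_b$.

By causality, $\Pr[y\mid a^n]=\prod_i\Pr[y_i\mid y^{i-1},a^{i-1}]$, and $(y^{i-1},a^{i-1})$ determines the level in slot $i$. Suppose this level is $b\ge1$, and a 1 has conditional probability $p$. Then
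$$(1-p)^{1+\rho}\,re^{g_b}\phi_b+p^{1+\rho}\,re^{g_{b-1}}\phi_{b-1}\ge re^{g_b/2}\phi_b.$$
Indeed, if $p\le\eta_b$ the first term suffices, and otherwise the second term is at least $\phi_b$. At level 0 we have $p=0$, and the inequality holds with the first term alone.

Multiply each summand on the right of (16) by the weight of the final level, and sum out the slots from last to first. This gives $F_n^B\ge\phi_B(re^{g/2})^n$, where $g=\min_bg_b$. Hence $\delta\ge g/2>0$, and monotonicity extends positivity to $\rho<1$.

The definitions give $\ln(1/g_{b-1})\le(1+\rho)[\ln(1/g_b)+\ln\rho+O(1)]$. By induction, $\ln(1/g_{B-j})\le\rho^j(\ln\rho+O(1))$ for $1\le j\le B$. ∎

### B. Multilevel Modulo Encoding

Modulo encoding [1] conveys a digit through the position of a 1 in a frame. We use one frame length for each battery level, so that the last units of energy are spent much more slowly than the first.

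Fix integers $N_1\ge\dots\ge N_B\ge1$. For each level $b$, let $U$ contain an independent sequence of i.i.d. uniform digits in $\{0,\dots,N_b-1\}$. The first unsent digit $u$ of level $b$ *marks* the slots
$$i\equiv b+Bu\pmod{BN_b}.$$
In a slot marked by level $b$, the encoder sends a 1 if $S_i\ge b$, and the digit then counts as sent. In all other cases it sends a 0. Different levels mark different residues modulo $B$, so the position of a 1 reveals both its level and its digit.

**Lemma 6.** *As $\rho\to\infty$, $\ \ln(1/\delta(\rho))\ge\rho^B(\ln\rho-O(1))$.*

**Proof:** Let $\iota(y)$ be the sum of $\ln N_b$ over the 1s in $y$, where $b$ is the level of the 1. Then $W_U(y)$ vanishes outside an event of probability $e^{-\iota(y)}$. Hölder's inequality gives $\|W_U(y)\|\le e^{-\rho\iota(y)}\mathbb E[W_U(y)]$, and so
$$F_n^0\le\mathbb E\big[e^{-\rho\iota(Y^n)}\big]. \tag{17}$$

Put $\gamma_B=\alpha$, and for $b=B,\dots,1$ define
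$$N_b=\Big\lfloor\frac{\rho}{B\gamma_b}\Big\rfloor,\qquad\theta_b=\frac1r\Big(\frac{e^B}{N_b}\Big)^\rho,\qquad\gamma_{b-1}=\frac{e^\rho\theta_b}{r}.$$
For a constant $c$ and all large $\rho$, induction gives $\gamma_{b-1}\le(c\gamma_b/\rho)^\rho\le\min\{1,\gamma_b\}$. Thus $N_1\ge\dots\ge N_B\ge1$, all $\theta_b\le1$, and $\ln(1/\gamma_0)\ge\rho^B(\ln\rho-O(1))$. It remains to show that $\delta\le\gamma_0$.

Let $\tau_b(i)$ be the distance from slot $i$ to the first slot, at or after $i$, marked by the current digit of level $b$. Then $0\le\gamma_b\tau_b(i)\le\rho$. Define
$$\Lambda_i=\prod_{j=1}^{S_i}\theta_j\,e^{\gamma_j\tau_j(i)}.$$
Condition on $U$ and the past, let $S_i=b$, and consider the ratio $\Lambda_{i+1}/\Lambda_i$.

*Suppose a 0 is sent.* Then $\tau_1,\dots,\tau_b$ are positive and each falls by one. If $b=B$, the ratio is at most $e^{-\gamma_B}=r$. If $b<B$, an arrival contributes a further factor of at most $\theta_{b+1}e^\rho=r\gamma_b$. The expected ratio is then at most $r(1+\gamma_b)e^{-(\gamma_1+\dots+\gamma_b)}$. This is at most $r$ for $b\ge1$, and at most $re^{\gamma_0}$ for $b=0$.

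*Suppose a 1 of level $j\le b$ is sent.* Then $S_{i+1}\in\{b-1,b\}$, and the ratio is at most $e^{B\rho}/\theta_b=rN_b^\rho\le rN_j^\rho$. At the same time $\iota$ grows by $\ln N_j$.

Starting from $S_1=0$, we conclude that $\mathbb E[e^{-\rho\iota(Y^n)}\Lambda_{n+1}]\le(re^{\gamma_0})^n$. Since $\Lambda_{n+1}\ge\theta_1\cdots\theta_B$, inequality (17) yields $\delta\le\gamma_0$. ∎

### C. Asymptotic Optimality of Multilevel Modulo Encoding

**Theorem 3.** *For every $B$ and $q$, as $R\to0$,*
$$E(R)=\ln\frac1{1-q}-(1+o(1))\,R\left(\frac{B\ln(1/R)}{\ln\ln(1/R)}\right)^{1/B}.$$

**Proof:** Let $\rho_R=(B\ln(1/R)/\ln\ln(1/R))^{1/B}$, so that $\rho_R^B\ln\rho_R\sim\ln(1/R)$. By Lemmas 5 and 6, $\delta(x\rho_R)=R^{x^B+o(1)}$ for each fixed $x>0$.

For $x>1$, the choice $\rho=x\rho_R$ bounds (15) above by $(x+o(1))\rho_RR$. For $x<1$ and small $R$, every $\rho\le x\rho_R$ has $\delta(\rho)\ge\delta(x\rho_R)\ge\rho_RR$, while every larger $\rho$ has $\rho R\ge x\rho_RR$. Let $x\to1$. ∎

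### D. The Unit-Sized Battery

For $B=1$, Theorem 2 gives a much finer evaluation. Put
$$\omega_N=\frac{e^{\alpha N}-1}{N},\qquad d(\rho)=\min_{N\ge1}\,\omega_NN^{-\rho}.$$
Note that $d(\rho)\le\omega_22^{-\rho}$.

**Lemma 7.** *Let $B=1$. Then $\delta(\rho)\le d(\rho)$ for all $\rho>0$, and $\delta(\rho)=d(\rho)\big(1-O(\rho^2d(\rho))\big)$ as $\rho\to\infty$.*

**Proof:** Write $s=\alpha-\gamma$ with $\gamma>0$. Take a uniformly random residue class modulo $N$ as the attempt set. Each $t$ belongs to one class, for which $W_u(t)\le r^{t-N}-r^t$. Hence
$$G(\rho,s)\le N^{-1-\rho}(e^{\alpha N}-1)\sum_{t\ge1}e^{-\gamma t}\le\omega_NN^{-\rho}/\gamma.$$
Theorem 2 gives $\delta\le d$.

For the reverse bound, take any ensemble of attempt sets and put $x_t=\mathbb E[(e^{\alpha t}W_U(t))^\beta]$. The sum in (11) is $\sum_te^{-\gamma t}x_t^{1+\rho}$. An attempt set with gaps $\ell_j=t_j-t_{j-1}$ satisfies
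$$e^{\alpha t_j}W(t_j)=e^{\alpha\ell_j}-1,\qquad\sum_je^{-\gamma t_j}(e^{\gamma\ell_j}-1)=1,$$
where the second identity telescopes. It follows that
$$\sum_te^{-\gamma t}x_t\ge\inf_{N\ge1}\frac{(e^{\alpha N}-1)^\beta}{e^{\gamma N}-1}.$$
Apply Jensen's inequality with the weights $e^{-\gamma t}$, whose total is at most $1/\gamma$, and use $e^{\gamma N}-1\le\gamma Ne^{\gamma N}$. We get
$$G(\rho,s)\ge\gamma^{-1}\inf_{N\ge1}\omega_NN^{-\rho}e^{-(1+\rho)\gamma N}.$$

If $\gamma\le d(\rho)$ and $\rho$ is large, then $(1+\rho)\gamma\le\alpha/2$. The expression under the infimum then increases for $N\ge2(1+\rho)/\alpha$, so its minimum occurs at some $N=O(\rho)$. Thus $G(\rho,s)\ge\gamma^{-1}d\,e^{-c\rho^2d}$ for a constant $c$. Since $G$ is nondecreasing in $s$, Theorem 2 gives $\delta\ge d\,e^{-c\rho^2d}$. ∎

**Theorem 4.** *For $B=1$ and every $q$, as $R\to0$,*
$$E(R)=\alpha-\min_{N\ge2}\frac{R}{\ln N}\ln\frac{e\,\omega_N\ln N}{R}+O\big(R^2\ln^4(1/R)\big). \tag{18}$$
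*Moreover, $E$ fails to be differentiable at infinitely many rates, which accumulate at zero.*

**Proof:** Let $\rho^*$ attain (15). By Theorem 3, $\delta(\rho^*)+\rho^*R=O(R\ln(1/R))$. Since $\delta$ is positive and nonincreasing, $\rho^*\to\infty$. Lemma 7 then gives $d(\rho^*)-\delta(\rho^*)=O(R^2\ln^4(1/R))$. As $\delta\le d$, we may replace $\delta$ by $d$ in (15) with this error.

For $N\ge2$ and $R\le\alpha\ln2$, the minimum of $\omega_NN^{-\rho}+\rho R$ over $\rho\ge0$ is the term displayed in (18). The choice $N=1$ is not optimal for small $R$. This proves (18).

Next let $\rho_N$ solve $\omega_NN^{-\rho}=\omega_{N+1}(N+1)^{-\rho}$, so that $\rho_N\sim\alpha N$. The function $\ln(\omega_xx^{-\rho})$ is convex in $\ln x$, because $z/(1-e^{-z})$ is increasing. Hence both $N$ and $N+1$ attain $d(\rho_N)$. With $\zeta=N^{-2}$, Lemma 7 gives, for large $N$,
$$
\begin{aligned}
\delta(\rho_N-\zeta)+\delta(\rho_N+\zeta)&\le d(\rho_N)\big[N^\zeta+(N+1)^{-\zeta}\big]\\
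&=d(\rho_N)\big[2-(1+o(1))N^{-3}\big]<2\delta(\rho_N).
\end{aligned}
$$
The last step uses $\rho_N^2d(\rho_N)=o(N^{-3})$. Thus $\rho_N$ attains (15) at no rate.

Suppose the convex function $E$ were differentiable on some interval $(0,R_0)$. There, $-E'(R)$ would be the unique minimizer in (15). It would be continuous and would tend to infinity as $R\to0$. It would therefore take the value $\rho_N$ for all large $N$, a contradiction. ∎

## VII. Reliability with Large Batteries and Small Harvest Rates

Let $h$ be the binary entropy function, $h^{-1}$ the inverse of its restriction to $[0,\frac12]$, and $\bar h(x)=h(\min\{x,\frac12\})$. Let $D(x\|q)$ be the binary relative entropy. For $0<R<\bar h(q)$ define
$$E_\infty(R)=\begin{cases}D\big(h^{-1}(R)\,\|\,q\big),&q\le\frac12,\\[2pt] \alpha\,(1-R/\ln2),&q>\frac12.\end{cases}$$

**Theorem 5.** *Let $0<R<\bar h(q)$. Then $E(R)\le E_\infty(R)$ for every $B$, and $E(R)=E_\infty(R)-O(B^{-1}\ln B)$ as $B\to\infty$.*

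**Proof:** Let $e_\infty(\rho)=\min_x[D(x\|q)+\rho\bar h(x)]$, which is at most $\alpha$. Let $P_k(a)$ be the probability of $a$ arrivals in $k$ slots. Let $V_k(a)$ be the number of binary words of length $k$ and weight at most $a$. By the standard type estimates, both $P_k(a)e^{kD(a/k\|q)}$ and $V_k(a)e^{-k\bar h(a/k)}$ lie in $[1/(k+1),1]$.

From an empty battery, $a$ arrivals allow at most $V_n(a)$ outputs. By (16) and Jensen's inequality, $F_n^0\ge\sum_aP_n(a)V_n(a)^{-\rho}$. Hence $E_0(\rho)\le e_\infty(\rho)$.

For the reverse bound, use blocks of length $k=\lfloor B/2\rfloor$, with the first block silent. For each later block and each $a\le k$, let $U$ specify an independent uniform word of weight at most $a$. The encoder sends the word indexed by the number of arrivals in the previous block. This is feasible because the battery can hold the arrivals of two blocks.

The sum $\sum_y\|W_U(y)\|$ factors over the blocks. By (3), each block after the first contributes at most
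$$(k+1)^\rho\sum_aP_k(a)V_k(a)^{-\rho}\le(k+1)^{1+2\rho}e^{-ke_\infty(\rho)}.$$
So $E_0(\rho)\ge e_\infty(\rho)-(1+2\rho)\ln(k+1)/k$. Only $\rho\le\alpha/R$ is relevant, so it remains to show that $\max_{\rho\ge0}[e_\infty(\rho)-\rho R]=E_\infty(R)$.

This maximum is the lower convex envelope of the nonincreasing function $R\mapsto\min\{D(x\|q):\bar h(x)\le R\}$. That function vanishes for $R\ge\bar h(q)$, and for smaller $R$ it equals
$$D\big(h^{-1}(R)\|q\big)=\alpha-R+h^{-1}(R)\ln(r/q).$$
Since $h^{-1}$ is convex, the function is convex when $q\le\frac12$. When $q>\frac12$ it is concave on $[0,\ln2)$, and its envelope is the chord from $(0,\alpha)$ to $(\ln2,0)$. ∎

Reference [1] shows that modulo encoding is asymptotically capacity achieving as $q\to0$. The same ensemble attains the whole reliability function in this limit.

**Theorem 6.** *For every $B$ and every $x\in(0,1)$,*
$$\lim_{q\to0}\frac{E\big(xq\ln(1/q)\big)}{q}=1-x+x\ln x.$$

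**Proof:** Let $R=xq\ln(1/q)$. Then $h^{-1}(R)\sim xq$, and Theorem 5 gives the upper bound. A larger battery can imitate a unit-sized one, so Lemma 7 gives $E(R)\ge\alpha-\omega_NN^{-\rho}-\rho R$. Take $N=\lceil1/(q\ln(1/q))\rceil$ and $\rho=\ln x/\ln q$. Then $\alpha\sim\omega_N\sim q$, $\ N^{-\rho}\to x$, and $\rho R=-qx\ln x$. ∎

## VIII. Extension to the Ternary Channel and to One-Sided Noise

Consider a finite input alphabet in which the symbol 0 is free and every other symbol has an integer cost in $\{1,\dots,B\}$. Let the arrivals be i.i.d. nonnegative integers with $r=\Pr[A_i=0]\in(0,1)$. Let the channel be a DMC with output alphabet $\mathcal Y$, in which input 0 always produces output 0. Assume that the encoder sees the past outputs, as it automatically does when the channel is noiseless. This covers the ternary channel of [1] and the Z-channel with feedback.

**Theorem 7.** *Define $\mathcal W_n^b$ using the strategies of this model. Then Lemma 1 holds with $B\ln(n|\mathcal Y|+1)$ in place of $B\ln(n+1)$, and Theorem 1 holds.*

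**Proof:** Arrivals can be truncated at $B$, so there are finitely many deterministic strategies. Properties (P1) and (P2) and the bound $W(0^n)\ge r^n$ are unchanged.

In Lemma 1, an encoder that cannot pay for a symbol sends 0. It privately simulates the output that the symbol would have produced, and passes this to the nominal strategy. The positive part of the nominal level minus the actual level never increases, and it falls at each omission. There are thus at most $B$ omissions. Let $O$ record their positions and simulated outputs. It takes at most $(n|\mathcal Y|+1)^B$ values, and together with the actual output it determines the nominal output. The rest of that proof is unchanged.

In Lemma 2, replace $2^k$ by $|\mathcal Y|^k$, take $\eta=|\mathcal Y|^{-(1+\rho)(k+1)}$, and replace $k+2$ by $k\ln|\mathcal Y|+2$. Lemma 3 needs only that the encoder knows the outputs and that a silent encoder produces all-zero blocks. The proof of Theorem 1 then applies as written. ∎

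For the ternary channel of [1] with a unit-sized battery, each nonzero output also carries a sign. In (13), $f_t$ is replaced by $\|W_U(t,+)\|+\|W_U(t,-)\|$. By (3), the optimum of this sum is $2^{-\rho}f_t$, attained by including an independent fair sign in $U$. The proof of Theorem 2 then gives
$$E_0(\rho)=\sup\{s:\ G(\rho,s)\le2^\rho\}.$$

## IX. Conclusion

We have determined the reliability function and the strong converse exponent of the BEHC for every battery size. Because a 1 never appears by accident, the encoder can veto wrong candidates, and the sphere-packing exponent is attained at every positive rate below capacity. For a unit-sized battery, both exponents have a single-letter timing form that extends the capacity formula of [1]. At low rates, the battery size enters through a $B$-th root, and for $B=1$ the changes in the best frame length produce infinitely many corners.

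For $B\ge2$, our expression for $E_0$ is a computable limit, and we do not have a single-letter form. We also do not determine the exact subexponential factor in Theorem 1, or the reliability function when a transmitted 0 can be corrupted.
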